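\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfn}{\mathbf{n}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Syz}{Syz}

\title[Murphy's law for nested Hilbert schemes of threefolds]{Bia\l ynicki-Birula schemes and Murphy's law\\ for nested Hilbert schemes of points in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C05; 14B07; 13D10; 14L30}
\keywords{Nested Hilbert scheme of points; Murphy's law; Bia\l ynicki-Birula decomposition; trivial negative tangents; elementary component; incidence scheme}

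\begin{document}

\begin{abstract}
We prove that every singularity type of finite type over $\ZZ$ appears on a nested Hilbert scheme of points of $\Aff^3$, with a number of steps which does not depend on the singularity. The statement includes the nilpotent structure and involves no retraction. In particular, these schemes have generically smooth elementary components, and generically reduced components lying in characteristic $p$ for every prime $p$. The main step is the construction of flags of ideals in three variables with trivial negative tangents.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For $\bfn=(n_1<\dots<n_r)$, let $H^{\bfn}(\Aff^d)$ be the scheme over $\ZZ$ of flags $Z_1\subset\dots\subset Z_r$ of finite subschemes of $\Aff^d$, with $Z_i$ of length $n_i$. It is called the \emph{nested Hilbert scheme of points} with $r$ steps. For $r=1$ it is the Hilbert scheme of points $H^n(\Aff^d)$.

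Following Vakil \cite{vakil}, a \emph{singularity type} is a class of pointed schemes for the equivalence relation generated by smooth pointed morphisms. A collection of schemes satisfies \emph{Murphy's law} if every singularity type of finite type over $\ZZ$ appears on one of them. Vakil proved this law for Hilbert schemes of curves and of surfaces. For points, Erman \cite{erman} proved it for Hilbert function strata, and Jelisiejew \cite{jel2} proved it up to retraction for $H^n(\Aff^{16})$.

Dimension three is the least understood. The scheme $H^n(\Aff^3)$ is reducible for large $n$ \cite{iarro}, and so are many nested Hilbert schemes of $\Aff^3$ \cite{gggl2}. These results come from dimension counts, which say nothing about the scheme structure. In dimension at least four, the scheme structure is reached through ideals with \emph{trivial negative tangents} \cite{jel1}: near such an ideal, the Hilbert scheme is a Bia\l ynicki-Birula scheme up to translations. We know of no ideal or flag with this property in three variables in the literature, apart from a reduced point.

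The main result of this paper is the following (Theorem \ref{thm:murphy}).

\begin{thm*}
The nested Hilbert schemes $H^{\bfn}(\Aff^3)$ with $r=729$ steps satisfy Murphy's law. Every singularity type appears at a flag of homogeneous ideals with trivial negative tangents.
\end{thm*}

Since no retraction is involved, the theorem produces good local behaviour as well as bad (Proposition \ref{pro:components}). A component is \emph{elementary} if each of its flags is supported at a single point.

\begin{thm*}
Over every algebraically closed field, some nested Hilbert scheme of $\Aff^3$ has a generically smooth elementary component, different from the smoothable one. For every prime $p$ and every $\nu\geq1$, some nested Hilbert scheme of $\Aff^3_\ZZ$ has an elementary component along which it is generically smooth over $\ZZ/p^\nu$.
\end{thm*}

Murphy's law for triples of commuting elements in parabolic subalgebras of $\mathfrak{gl}_n$ also follows (Proposition \ref{pro:parabolic}).

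We have not tried to make the number $729$ small. However, the method does need several steps, and it proves nothing about the case $r=1$.

\medskip\noindent
\textbf{Proofs.} All our subschemes lie on a cone of lines, namely the cone over a reduced complete intersection $P\subset\PP^2$. In high degree, a homogeneous ideal of this cone is a sequence of subspaces of the space $k^P$ of functions on $P$.

The first task is to remove the negative tangents. Adding an ideal to a flag imposes conditions on the tangent vectors, but it usually creates new ones too. We find steps which create none in negative degree, and which can be repeated indefinitely (Lemma \ref{lm:admissible}). As long as a negative tangent other than a translation survives, a general step removes one (Lemma \ref{lm:kill}). To bound the number of steps, we cut $P$ into blocks of twelve points and treat all pairs of blocks at the same time. The outcome is a flag with $725$ steps and trivial negative tangents (Proposition \ref{pro:frame}).

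The second task is to insert a singularity. By Mn\"ev--Sturmfels universality, it is enough to force certain subsets of $P$ to stay collinear. Desargues' theorem lets us distribute the lines into four classes, so that two lines of a class have no common point in $P$ (Lemma \ref{lm:config}). One more ideal for each class imposes the collinearities. The same use of Desargues' theorem shows that the non-homogeneous deformations add no equation (Proposition \ref{pro:smooth}). This is why no retraction appears.

\section{Bia\l ynicki-Birula schemes and filtered deformations}\label{sec:BB}

This section reduces the local study of the nested Hilbert scheme, at a flag with trivial negative tangents, to that of a Bia\l ynicki-Birula scheme. The reduction is due to Jelisiejew \cite{jel1,jel2}, and was adapted to flags in \cite{gggl1}. We give a proof because we need it for flags over $\ZZ$.

Throughout, $k$ is an algebraically closed field of any characteristic, $S=k[\bfx]=k[x_1,x_2,x_3]$, and $V=S_1$. The ideal $(x_1,x_2,x_3)$ is denoted by $\mm$, over any ring. A \emph{test ring} is an Artinian local ring $(\Lambda,\mm_\Lambda)$ with residue field $k$. Consider a morphism of schemes of finite type over $\ZZ$ and a $k$-point of its source. Smoothness at this point, and factorization through a closed subscheme near this point, can both be checked on test rings. This is the usual infinitesimal criterion, after the flat base change to $k$ in characteristic zero and to the Witt ring $W(k)$ otherwise.

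Let $y=(I_1\supset\dots\supset I_r)$ be a $k$-point of $H=H^{\bfn}(\Aff^3)$ given by homogeneous ideals. A tangent vector at $y$ is a family $\varphi$ of maps $\varphi_i\in\Hom_S(I_i,S/I_i)$ which is \emph{compatible}: the restriction of $\varphi_i$ to $I_{i+1}$ is the reduction of $\varphi_{i+1}$. The tangent space is graded. For $v\in k^3$, the derivation $\partial_v=\sum v_i\partial_i$ gives a tangent vector of degree $-1$.

\begin{dfn}
The flag $y$ has \emph{trivial negative tangents} if $v\mapsto\partial_v$ is an isomorphism from $k^3$ to the part of negative degree of the tangent space.
\end{dfn}

Choose staircases $\Delta_i$ whose monomials form bases of the $S/I_i$. The locus where they remain bases is an affine open subscheme of $H$. Its ring is generated by the coefficients in the relations
\[
m\equiv\sum_{m'\in\Delta_i}c^i_{m,m'}\,m'\qquad(m\text{ a monomial})
\]
modulo the $i$-th universal ideal. It is graded, $c^i_{m,m'}$ having weight $\deg m'-\deg m$.

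\begin{dfn}
The \emph{Bia\l ynicki-Birula scheme} $H^+$ is the closed subscheme of this chart defined by the functions of negative weight. A deformation of $y$ over a test ring is \emph{filtered} if it lies in $H^+$.
\end{dfn}

Thus a deformation with quotient rings $A_i$ is filtered if each $\mm^jA_i$ is spanned by the monomials of $\Delta_i$ of degree at least $j$. Equivalently, all the $A_i/\mm^jA_i$ are flat over $\Lambda$.

\begin{pro}\label{pro:BB}
If $y$ has trivial negative tangents, then the translation morphism $\Aff^3\times H^+\to H$ is \'etale at $(0,y)$.
\end{pro}

\begin{proof}
Choose coordinates $u_1,u_2,u_3$ of weight $-1$ whose differentials at $y$ are independent on the vectors $\partial_v$. Let $\Sigma=\Spec B$ be their zero scheme. Translation identifies $\Aff^3\times\Sigma$ with the locally closed subscheme $\{(v,z): u(z-v)=0\}$ of $\Aff^3\times H$. The Jacobian of these three equations with respect to $v$ is invertible at $(0,y)$. Hence $\Aff^3\times\Sigma\to H$ is \'etale there.

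It remains to see that $\Sigma=H^+$ near $y$. Let $\mathfrak q\subset B$ be the prime ideal of $y$. It contains $B_w$ for all $w\neq0$. Let $\mathfrak n$ be the ideal generated by the $B_w$ with $w<0$. A product of negative weight has a factor of negative weight, so $(\mathfrak q\mathfrak n)_w=(\mathfrak q^2)_w$ for $w<0$. A $B_0$-linear map $B_w/(\mathfrak q^2)_w\to k$, extended by zero in the other weights, is a tangent vector to $\Sigma$ of degree $w$. By the choice of the $u_i$, it vanishes if $w<0$. Therefore $\mathfrak n\otimes_Bk=0$, and $\mathfrak n$ vanishes near $y$ by Nakayama's lemma.
\end{proof}

\section{Ideals on a cone of lines}\label{sec:cone}

Here we introduce the ideals from which the flags are built, and prove two lemmas of linear algebra about them.

Let $a$ be a positive multiple of $6$. Let $F,G\in S_a$ meet transversally in a set $P\subset\PP^2$ of $a^2=3h$ points, none on the line $x_3=0$. We view each $p\in P$ as a vector of $k^3$ with $p_3=1$. Let
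\[
Q=k[t,t^{-1}]^P .
\]
It is a graded $S$-algebra through $f\mapsto(f(tp))_p$, and each $Q_j$ is identified with $k^P$. The image of $S$ is $R=S/(F,G)$. Put $e=2a-3$. By the Cayley--Bacharach theorem \cite{egh}, we have $R_j=k^P$ for $j>e$, and $R_e$ is a hyperplane $\kappa^\perp$ with $\kappa_p\neq0$ for all $p$. Orthogonals in $k^P$ refer to the pairing $\sum_p u_pw_p$. We write $\one_B$ for the characteristic function of $B\subset P$.

For a subspace $U\subset k^P$, put
\[
K(U,j)=Ut^j+Q_{>j},\qquad \Syz(U)=\Big\{\sigma\in U^3:\sum x_i\sigma_i=0\Big\}=\ker(V\otimes U\to k^P).
\]
The $S$-module $K(U,j)$ is generated in degree $j$ if $VU=k^P$. When $K(U,j)\subset R$, its inverse image in $S$ is an ideal of finite colength, denoted by $I(U,j)$.

\begin{lmm}
The set $P$ has a partition into non-collinear triples.
\end{lmm}

\begin{proof}
Take a partition into triples with the fewest collinear ones, and suppose that one of them, $T$, lies on a line. This line contains at most $a<h$ points of $P$, so it misses some triple $T'$. Pick $q\in T'$, and pick $p\in T$ outside the line through $T'\setminus\{q\}$. Exchanging $p$ and $q$ makes both triples non-collinear, a contradiction.
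\end{proof}

Fix such a partition $(T_i)_{i\in\ZZ/h}$, and note that $4$ divides $h$. We group the triples into \emph{blocks} of twelve points in two ways. The blocks of the \emph{first decomposition} are the sets $T_{4i}\cup\dots\cup T_{4i+3}$. Those of the \emph{second decomposition} are the sets $T_{4i+2}\cup\dots\cup T_{4i+5}$. A subspace is \emph{split} along a decomposition if it has the form $U=\bigoplus_BU_B$, with subspaces $U_B\subset k^B$ of equal dimension. The split subspaces of a given dimension form a product of Grassmannians.

\begin{lmm}\label{lm:admissible}
Let $U$ and $U'$ be split, each along one of the two decompositions, with $\dim U_B=4$ and $\dim U'_B=8$. For a general such pair, the following hold.
\begin{enumerate}
\item[(a)] $VU=VU'=k^P$, and no nonzero $w\in k^P$ satisfies $Vw\subset U'$.
\item[(b)] If $K=K(U,j)$ and $K'=K(U',j+1)$, then
\[
\Hom_S(K',K/K')_{<0}=0,\qquad \Hom_S(K/K',Q/K)_{<0}=0 .
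\]
\item[(c)] Let $p\in P$, let $v\in k^3$, and let $\alpha$ be a linear form on $U'$. Suppose that
\[
\sum p_i\,\alpha(\sigma_i)=\sum v_i\,\sigma_i(p)\qquad\text{for all }\sigma\in\Syz(U').
\]
Then $v\in kp$, and $\alpha$ is a multiple of the evaluation at $p$.
\item[(d)] For every block $B$ of $U'$, the syzygies $\sigma$ with $\sigma_1,\sigma_2,\sigma_3$ linearly dependent have codimension at least two in $\Syz(U'_B)$.
\end{enumerate}
\end{lmm}

\begin{proof}
Condition (a) is open. Where it holds, the spaces of syzygies form vector bundles, and the other conditions are open by semicontinuity. Indeed, only the degrees $-1$ and $-2$ matter in (b), because $K'$ is generated in degree $j+1$ and $x_3^2$ kills $K/K'$. Condition (c) says that a linear system has only its two obvious independent solutions. So one example is enough. Ours is a direct sum over the triples, hence split along both decompositions.

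For each triple $T$, choose nonzero scalars $(c_p)_{p\in T}$ such that the point $o_T=\sum_{p\in T}c_pp$ is on no line joining two points of $P$. Let
\[
U=\bigoplus_Tk\one_T,\qquad U'=\bigoplus_TU'_T,\qquad U'_T=\Big\{u\in k^T:\sum_{p\in T}c_pu(p)=0\Big\}.
\]
For $q\in T$, let $\ell_q\in V$ be an equation of the line through the other two points of $T$. Let $u_q\in U'_T$ be a nonzero vector vanishing at $q$. It does not vanish at the other two points, and any two of the three $u_q$ form a basis of $U'_T$.

Since $V\to k^T$ is bijective, $VU=VU'=k^P$. If $w$ is nonzero on $T$, the restriction of $Vw$ to $T$ contains a coordinate vector, which is not in $U'_T$. This gives (a). It also shows that $\Syz(U'_T)$ has dimension three, with basis the $\ell_q\otimes u_q$.

The module $K/K'$ is a sum of modules of length two indexed by the triples, and $\ell\in V$ acts on the summand of $T$ by the scalar $\ell(o_T)$. A map $K'\to K/K'$ of degree $-1$ sends $u_qt^{j+1}$ to an element of degree $j$ killed by $\ell_q$. This element is zero, as $\ell_q$ vanishes at no $o_T$. Next, let a map $K/K'\to Q/K$ of degree $-s<0$ send $\one_Tt^j$ to $wt^{j-s}$. Then $\ell w\in U$ for every $\ell$ in the pencil of linear forms vanishing at $o_T$. Suppose that $w$ is nonzero on a triple $T'$. For some $\ell$ of the pencil, $\ell w$ is a nonzero constant on $T'$, so $w$ vanishes nowhere on $T'$. For another nonzero $\ell$ of the pencil, $\ell w$ is zero on $T'$. Then $T'$ is collinear, which is false. This proves (b).

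The hypothesis of (c) reads $\ell_q(p)\alpha(u_q)=\ell_q(v)u_q(p)$ for all $q$. If $p\notin T$, then $p$ is on at most one side of the triangle $T$, so $\alpha$ vanishes on $U'_T$. Let now $p\in T$. Taking $q=p$ gives $\alpha(u_p)=0$, so $\alpha$ is a multiple of the evaluation at $p$. The other two points $q\in T$ give $\ell_q(v)=0$, so $v\in kp$.

Finally, fix $v\neq0$. For $\sigma=\sum s_q\,\ell_q\otimes u_q$, we have $\sum v_i\sigma_i=\sum s_q\ell_q(v)u_q$. Its vanishing imposes at least one condition for each of the four triples of $B$. As $v$ varies in $\PP^2$, we get (d).
\end{proof}

\begin{dfn}
Let $U'$ be split, and let $B,B'$ be two of its blocks. A linear map $\theta:\Syz(U'_B)\to U'_{B'}$ is \emph{scalar} if $B\neq B'$ and $\theta=0$, or if $B=B'$ and $\theta(\sigma)=\sum v_i\sigma_i$ for some $v\in k^3$.
\end{dfn}

\begin{lmm}\label{lm:kill}
Let $U'$ satisfy \textup{(d)}, and suppose that each $U'_B$ contains a subspace $W_B$ of dimension $4$ with $VW_B=k^B$. Let $\theta:\Syz(U'_B)\to U'_{B'}$ be linear and not scalar. Then $\theta(\Syz(U^0_B))\not\subset U^0_{B'}$ for a general split subspace $U^0\subset U'$ with summands of dimension $7$.
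\end{lmm}

\begin{proof}
The conclusion is an open condition on the set of $U^0$ with $VU^0=k^P$. Suppose that it holds nowhere on this set. Let $\sigma\in\Syz(U'_B)$. Some hyperplane of $U'_B$ contains $W_B$ and $\sigma_1,\sigma_2,\sigma_3$. Hence a general hyperplane $U^0_B$ containing the $\sigma_i$ satisfies $VU^0_B=k^B$.

If $B\neq B'$, it follows that $\theta(\sigma)$ lies in a general hyperplane of $U'_{B'}$, so $\theta=0$. If $B=B'$, it follows that $\theta(\sigma)$ lies in the span of the $\sigma_i$. Where the $\sigma_i$ are independent, we can write $\theta(\sigma)=\sum v_i(\sigma)\sigma_i$ with regular functions $v_i$, homogeneous of degree zero. By (d) they extend to the vector space $\Syz(U'_B)$, so they are constant. In both cases $\theta$ is scalar.
\end{proof}

\section{General frames have trivial negative tangents}\label{sec:frames}

We keep the notation of Section \ref{sec:cone}, and build the flags which will hold a singularity in place. Put $N=e+242$.

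\begin{dfn}
A \emph{frame} is a flag of ideals
\[
I(U_e^-,e)\supset\dots\supset I(U_j^+,j)\supset I(U_j^0,j)\supset I(U_j^-,j)\supset\dots\supset I(U_N^+,N)\qquad(e<j<N),
\]
where $U_e^-\subset\kappa^\perp$, and the subspaces $U_j^+\supset U_j^0\supset U_j^-$ of $k^P$ have dimensions $2h$, $7h/4$ and $h$.
\end{dfn}

A frame has $1+3\cdot241+1=725$ steps. Frames are parametrized by a product of flag varieties.

\begin{pro}\label{pro:frame}
A general frame has trivial negative tangents.
\end{pro}

\begin{proof}
If $\partial_vF$ and $\partial_vG$ vanish on $P$, then $v\in kp$ for all $p\in P$ by transversality, so $v=0$. Hence $v\mapsto\partial_v$ is injective for every frame. By semicontinuity, it is enough to find one frame with no other negative tangent.

\smallskip\noindent
\emph{Step 1: tangent vectors.} Let $\varphi$ be a tangent vector of degree $-s<0$ to a frame, or to an initial part of a frame. Since $a-s<e$, the values $\varphi(F),\varphi(G)$ lie in $R_{a-s}$ and are the same for all the ideals. By transversality, there is a unique derivation $D:S\to Q$ of degree $-s$ with
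\[
D(x_3)=0,\qquad D(F)=\varphi(F),\qquad D(G)=\varphi(G).
\]
Write $D(x_i)=\xi_it^{1-s}$ with $\xi_i\in k^P$, and $\xi(p)=(\xi_1(p),\xi_2(p),0)$.

Let $I(U,j)$ be one of the ideals, and $K=K(U,j)$. The map $\varphi-D:I(U,j)\to Q/K$ vanishes on $(F,G)$. It induces a $k$-linear map $\psi:K\to Q/K$ such that
\begin{equation}\label{eq:leibniz}
\psi(x_iu)=x_i\psi(u)-D(x_i)u .
\end{equation}
These maps are compatible along the flag. In degree $j$, we view $\psi$ as a map $U\to k^P$. For $\sigma\in\Syz(U)$, put
\[
\theta(\sigma)=\sum x_i\psi(\sigma_i)-\sum\xi_i\sigma_i\in k^P .
\]
By \eqref{eq:leibniz}, we have $\theta(\sigma)\in U$ if $s=1$, and $\theta=0$ if $s\geq2$. Let $\theta^j$ be this map for $U=U_j^+$. If $I(U^0_j,j)$ belongs to the flag, then compatibility gives
\begin{equation}\label{eq:stable}
\theta^j(\Syz(U_j^0))\subset U_j^0 .
\end{equation}

Suppose that $U$ is split. Then $\psi$ and $\theta$ have components $\psi_{B'B}=\one_{B'}\psi\one_B$ and $\theta_{B'B}$, indexed by pairs of blocks. By \eqref{eq:leibniz}, the map $\psi_{B'B}:K\to Q/K$ is $S$-linear as soon as $\xi$ vanishes on $B$.

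\smallskip\noindent
\emph{Step 2: choice of the frame.} Divide the degrees $e+1,\dots,N$ into two consecutive \emph{phases} of $121$ degrees. We take the subspaces split along the first decomposition in degree $e$ and in the first phase, and along the second decomposition in the second phase.

The conditions of Lemma \ref{lm:admissible} are invariant under the torus $(k^*)^P$, and a general split $U$ is orthogonal to a vector with no zero coordinate. Rescaling $U$, we find $U_e^-\subset\kappa^\perp$ such that these conditions hold for $(U_e^-,U')$ with $U'$ general. The other subspaces are chosen in the order of the flag, each general given the previous ones. We may thus assume that all the pairs $(U_j^-,U_{j+1}^+)$ satisfy (a)--(d), and that Lemma \ref{lm:kill} applies to each $U_j^+$.

For any two consecutive modules $K\supset K'$ of the flag, both groups in (b) then vanish. Indeed, suppose that $K$ and $K'$ start in the same degree $j$. The first group vanishes because $K'$ is generated in degree $j$. The second vanishes by (a), because $\mm$ kills $K/K'$. This has the following consequence.
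\begin{itemize}
\item[$(*)$] A compatible family of $S$-linear maps $K\to Q/K$ of negative degree, defined on consecutive modules of the flag, is zero if one of its members is zero.
\end{itemize}
The first group propagates the vanishing from $K$ to $K'$, and the second from $K'$ to $K$.

We put one more general condition on $U_j^0$. Let $\mathcal T_j$ be the space of tangent vectors of degree $-1$ to the part of the frame which ends with $I(U_j^+,j)$. Say that a pair of blocks $(B,B')$ is \emph{settled in degree $j$} if $\theta^j_{B'B}$ is scalar for all $\varphi\in\mathcal T_j$. For each pair which is not, pick $\varphi\in\mathcal T_j$ with $\theta^j_{B'B}$ not scalar. By Lemma \ref{lm:kill}, we may choose $U_j^0$ so that, for all these pairs at once, $\theta^j_{B'B}$ does not send $\Syz(U^0_{j,B})$ into $U^0_{j,B'}$.

We claim that in each phase, every pair of blocks is settled in some degree. Let $j_0$ be the first degree of the phase. For $j$ in the phase and $\varphi\in\mathcal T_j$, let $\rho(\varphi)$ consist of the restriction of $\xi$ to $B$ and of the map $\psi_{B'B}:U^+_{j_0,B}\to k^{B'}$. The linear map $\rho$ takes values in a space of dimension $24+96=120$, and the subspaces $\rho(\mathcal T_j)$ decrease with $j$.

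If $\rho(\varphi)=0$, then $\psi_{B'B}$ is $S$-linear and vanishes on $K(U^+_{j_0},j_0)$. By $(*)$, it vanishes on $K(U_j^+,j)$, so $\theta^j_{B'B}=0$. Thus $\theta^j_{B'B}$ depends only on $\rho(\varphi)$. Suppose that $(B,B')$ is not settled in degree $j<j_0+120$, and let $\varphi$ be the vector picked above. By \eqref{eq:stable}, no element of $\mathcal T_{j+1}$ has the same image as $\varphi$ under $\rho$. Hence $\dim\rho(\mathcal T_{j+1})<\dim\rho(\mathcal T_j)$. If this happens $120$ times, then $\rho(\mathcal T_{j_0+120})=0$, and the pair is settled in degree $j_0+120$. This proves the claim.

\smallskip\noindent
\emph{Step 3: conclusion.} Let $\varphi$ be a tangent vector of degree $-s<0$ to the whole frame. In each phase and for each pair of blocks, $\theta^j_{B'B}$ is scalar for some $j$. For $s\geq2$ this holds because $\theta=0$.

Take first $B=B'$, and let $v_B\in k^3$ be the vector defining $\theta^j_{BB}$, with $v_B=0$ if $s\geq2$. For $p\in B$, apply (c) to the form $u\mapsto\psi_{BB}(u)(p)$. We get $\xi(p)+v_B\in kp$. Two blocks which meet have at least six common points, so they have the same vector $v_B$. Using both decompositions, we see that all the $v_B$ are equal to a single $v$. By Euler's formula, $\varphi+\partial_v$ vanishes on $F$ and $G$. We replace $\varphi$ by $\varphi+\partial_v$, and must show that it is zero. Now $\xi=0$, and $\psi$ is the $S$-linear map induced by $\varphi$.

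Take a pair of blocks of the second phase, and a degree $j$ where $\theta^j_{B'B}$ is scalar. Apply (c) to the forms $u\mapsto\psi_{B'B}(u)(p)$, for $p\in B'$. On $K(U_j^+,j)$, we find that $\psi_{B'B}=0$ if $B\neq B'$, and that $\psi_{BB}$ is the multiplication by $c_Bt^{-s}$ for some $c_B\in k^B$. By $(*)$, the same holds on the last module $K(U_N^+,N)$. There, $\psi$ is therefore the multiplication by $ct^{-s}$, with $c=\sum c_B$. By $(*)$ again, this is true on every module of the frame.

On the first ideal, $\varphi$ takes its values in $R/K(U_e^-,e)$. Hence $cU_e^-\subset R_{e-s}$. Multiplying by $x_3^{s-1}V$ gives $c\cdot k^P\subset R_e=\kappa^\perp$. As $\kappa$ has no zero coordinate, $c=0$ and $\varphi=0$.
\end{proof}

\section{The flag of a configuration}\label{sec:config}

In this section we attach a flag with trivial negative tangents to any singularity type.

A \emph{configuration} consists of a finite set $P_0\subset\PP^2(k)$ and of distinct lines $L_1,\dots,L_m$, each containing at least two points of $P_0$. Put $P_i=P_0\cap L_i$. Its \emph{incidence scheme} $X$ is the scheme over $\ZZ$ of families of distinct points of $\PP^2$, indexed by $P_0$, in which each $P_i$ is collinear. It is defined by $3\times3$ determinants, and the configuration is a $k$-point of it.

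We use the Mn\"ev--Sturmfels theorem for schemes, proved by Lee and Vakil \cite[Theorem 1.3]{lv}: \emph{every singularity type of finite type over $\ZZ$ is that of an incidence scheme at a configuration, over some algebraically closed field $k$.} In \cite{lv}, four points are fixed, the lines are part of the data, and further open conditions are imposed. Locally, this only removes a factor $\mathrm{PGL}_3$.

\begin{lmm}\label{lm:config}
Every singularity type of finite type over $\ZZ$ is given by a configuration with the following properties.
\begin{enumerate}
\item Each line $L_i$ has a class $c(i)$, where $c:\{1,\dots,m\}\to\{1,2,3,4\}$ is non-decreasing and surjective. If $i\neq l$ and $c(i)=c(l)$, then $P_i\cap P_l=\emptyset$.
\item The set $P_i$ contains $2i+2$ points, called \emph{free}, which lie on no other line $L_l$.
\item The lines are of two kinds, \emph{long} and \emph{short}. A point of $P_0$ is on at most one long line. A short line contains exactly three points of $P_0$ which are not free.
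\end{enumerate}
\end{lmm}

\begin{proof}
By projective duality, the singularity type appears on a scheme $X_1$ of families of distinct lines, defined by the concurrency of certain triples of them. These will be the long lines. Adding three general concurrent lines if necessary, we assume that there is at least one triple.

Consider one triple, say $L_1,L_2,L_3$. Choose a general line, the \emph{axis}. Take it as the line at infinity, and take the common point of the $L_i$ as the origin. Choose general points $\alpha_i\in L_i$, and let $\beta_i$ be their images by a general homothety. The \emph{sides} $\alpha_i\alpha_j$ and $\beta_i\beta_j$ meet at a point $\gamma_{ij}$ of the axis. We put the nine points $\alpha_i,\beta_i,\gamma_{ij}$ in $P_0$, but not the origin. The six sides and the axis are short lines. We do this independently for all the triples. As the choices are general, there are no further incidences or coincidences.

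In homogeneous coordinates $\gamma_{ij}=(\alpha_i\times\alpha_j)\times(\beta_i\times\beta_j)$, and Desargues' theorem is the classical polynomial identity over $\ZZ$
\[
\det(\gamma_{12},\gamma_{23},\gamma_{31})=\pm\det(\alpha_1,\alpha_2,\alpha_3)\det(\beta_1,\beta_2,\beta_3)\det(\alpha_1\times\beta_1,\alpha_2\times\beta_2,\alpha_3\times\beta_3).
\]
The first two factors on the right are units at our configuration. So the collinearity of the $\gamma_{ij}$ and the concurrency of the $L_i$ define the same subscheme. Hence the scheme of all these points and lines, with their incidences, is locally obtained from $X_1$ by choosing the points $\alpha_i,\beta_i$ on the long lines. It is smooth over $X_1$.

Put the long lines and the axes in the first class. For each triple, put the pairs of sides
\[
\{\alpha_1\alpha_2,\ \beta_2\beta_3\},\qquad\{\alpha_2\alpha_3,\ \beta_3\beta_1\},\qquad\{\alpha_3\alpha_1,\ \beta_1\beta_2\}
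\]
in the second, third and fourth classes respectively. Number all the lines by increasing class, and add $2i+2$ general points on the $i$-th one. This is again a smooth operation, after which each line is determined by its points.
\end{proof}

Fix such a configuration, in coordinates where $P_0$ avoids $x_3=0$. Let $\ell_i$ be an equation of $L_i$. Take a multiple $a$ of $6$ with $a>\#P_0$. Then $P_0$ imposes independent conditions on forms of each degree at least $a$, and the forms of degree $a$ through $P_0$ embed the blow-up of $P_0$. By Bertini's theorem, two general such forms $F,G$ meet transversally in a set $P\supset P_0$ which avoids $x_3=0$ and satisfies $P\cap L_i=P_i$. We apply Sections \ref{sec:cone} and \ref{sec:frames} to $F,G$.

Choose a general frame, and put $E=(U_N^+)^\perp$, a general subspace of dimension $h$ of $k^P$. Then
\begin{equation}\label{eq:E}
E\cap k^{P_0}=0,\qquad\text{and}\qquad Vw\subset E+k^{P_0}\ \Longrightarrow\ w\in k^{P_0}.
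\end{equation}
Indeed, these conditions together are open. They hold for the span of the characteristic functions of $h$ disjoint pairs in $P\setminus P_0$, and such pairs exist because $\#P_0\leq h$.

We pair $Q$ with itself by taking the coefficient of $t^N$ in $\sum_pu_pw_p$. The graded dual of $K(U_N^+,N)$ is then the $S$-module
\[
M=Q/(E+Q_{>0}),
\]
where $E$ is placed in degree $0$. Let
\[
\lambda_i=t^{-2i}\one_{P_i}\in Q .
\]
We have $\ell_i\lambda_i=0$, and $\mm^{2i+1}$ kills the image of $\lambda_i$ in $M$. For $1\leq c\leq4$, let $\Gamma_c\subset Q$ be the submodule generated by the $\lambda_i$ with $c(i)\leq c$, and let $W_c$ be its image in $M$.

For each $i$, choose two of the variables which are homogeneous coordinates on $L_i$. Call \emph{standard} the products of $\lambda_i$ by the monomials of degree at most $2i$ in these two variables. The standard products of a given degree are independent, even after restriction to the free points. By \eqref{eq:E}, those with $c(i)\leq c$ form a basis of $W_c$.

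\begin{dfn}
Let $K_c\subset K(U_N^+,N)$ be the annihilator of $W_c$, and $J_c$ its inverse image in $S$. The \emph{flag of the configuration} is the flag $y$ with $729$ steps which consists of the frame followed by $J_1\supset J_2\supset J_3\supset J_4$.
\end{dfn}

\begin{pro}\label{pro:TNT}
The flag $y$ has trivial negative tangents.
\end{pro}

\begin{proof}
It is enough to show that each $K_c$ is generated in degree $N$. Then $J_c$ is generated in degrees at most $N$, so it has no nonzero map of negative degree to $I(U_N^+,N)/J_c$. Hence a negative tangent vector which vanishes on the frame is zero, and Proposition \ref{pro:frame} applies.

The orthogonal of $(K_c)_{N-j}$ is $E+(\Gamma_c)_0$ for $j=0$, and $(\Gamma_c)_j$ for $j<0$. If $Vw\subset E+(\Gamma_c)_0$, then $Vw\subset(\Gamma_c)_0$ by \eqref{eq:E}. So we must prove, for $j\leq0$, that $Vw\subset(\Gamma_c)_j$ implies $w\in(\Gamma_c)_{j-1}$.

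Let $c(i)\leq c$, and let $x',x''$ be the coordinates on $L_i$. On the free points of $L_i$, the functions $x'w$ and $x''w$ are given by binary forms $f',f''$ of degree $j+2i$, understood to be zero if this degree is negative. The form $x''f'-x'f''$ has degree at most $2i+1$ and vanishes at $2i+2$ points, so it is zero. Hence $w$ is given on these points by a binary form of degree $j+2i-1$. After subtracting an element of $(\Gamma_c)_{j-1}$, we may assume that $w$ vanishes at the free points of all these lines. Then $w=x_3w$ is an element of $(\Gamma_c)_j$ which vanishes at these free points, so $w=0$.
\end{proof}

\section{The Bia\l ynicki-Birula scheme is smooth over the incidence scheme}\label{sec:smooth}

We now compare the scheme $H^+$ at the flag $y$ with the incidence scheme $X$, and deduce the main theorem.

The initial forms of degree $a$ of the last universal ideal define a pencil of plane curves over $H^+$. Near $y$, its base scheme is finite \'etale over $H^+$. On an \'etale neighbourhood $(Y,y)$ of $(H^+,y)$, it is a union of sections indexed by $P$. Those indexed by $P_0$ give a morphism
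\[
\Phi:Y\to(\PP^2_\ZZ)^{P_0}.
\]

\begin{pro}\label{pro:smooth}
Near $y$, the morphism $\Phi$ factors through $X$, and $Y\to X$ is smooth at $y$.
\end{pro}

We first write down the filtered deformations of $y$ over a test ring $\Lambda$. Put $\OO=\Lambda[[t]]^P$. Let $\tilde F,\tilde G\in\mm^a\Lambda[\bfx]$ be lifts of $F,G$. By Hensel's lemma, each $p\in P$ has a unique lift $\pi_p\in\Lambda[[t]]^3$ with third coordinate $1$ such that
\[
t^{-a}\tilde F(t\pi_p)=t^{-a}\tilde G(t\pi_p)=0 .
\]
We let $\Lambda[\bfx]$ act on $\OO[t^{-1}]$ through $f\mapsto(f(t\pi_p))_p$.

Let $\tilde R$ be the quotient of $\Lambda[\bfx]$ by the parts of degree $a$ of $\tilde F$ and $\tilde G$. It is flat over $\Lambda$, since $F,G$ is a regular sequence. Evaluation at the points $\pi_p(0)$ gives maps $\tilde R_j\to\Lambda^P$. They are split injective, and bijective for $j>e$, because this holds over $k$. It follows that $\tilde R$ is the associated graded ring of $\Lambda[[\bfx]]/(\tilde F,\tilde G)$. Moreover, this quotient embeds in $\OO$, and the image of $\mm^j$ is $t^j\OO$ for $j>e$.

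\begin{lmm}\label{lm:data}
Consider the following data over $\Lambda$:
\begin{itemize}
\item lifts $\tilde F,\tilde G\in\mm^a\Lambda[\bfx]$ of $F,G$;
\item lifts of the subspaces of the frame to direct summands of the $\tilde R_j$, with the same inclusions; we put $\tilde E=(\tilde U_N^+)^\perp\subset\Lambda^P$;
\item for $1\leq i\leq m$, a lift $\mu_i\in\OO$ of $\one_{P_i}$, and an element $\varepsilon_i\in\mm_\Lambda\tilde E$;
\item a lift $(f_{il})$ of the diagonal matrix with entries $\ell_1,\dots,\ell_m$, such that $f_{il}\in\mm^{1+2l-2i}\Lambda[\bfx]$ for $l\geq i$, and $f_{il}=0$ for $c(l)>c(i)$.
\end{itemize}
Suppose that for all $i$ and all $p\in P$,
\begin{equation}\label{eq:main}
\sum_l t^{2i-2l-1}f_{il}(t\pi_p)\,\mu_{l,p}\equiv t^{2i-1}\varepsilon_{i,p}\pmod{t^{2i}} .
\end{equation}
Such data define a filtered deformation of $y$, compatibly with base change, whose image under $\Phi$ is $(\pi_p(0))_{p\in P_0}$. Every filtered deformation arises in this way.
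\end{lmm}

Note that all the terms of \eqref{eq:main} lie in $\Lambda[[t]]$.

\begin{proof}
The last ideal of a filtered deformation is contained in $\mm^a$ and contains lifts $\tilde F,\tilde G$ of $F,G$. So we fix $\tilde F,\tilde G$ and describe the filtered deformations containing them.

Let $A$ be the quotient by such a deformation of $I(U,j)$. Then $\mm^{j+1}A=0$, and $A/\mm^jA$ is free of the same rank as $\Lambda[\bfx]/(\tilde F,\tilde G,\mm^j)$. Hence the ideal is $(\tilde F,\tilde G)+\tilde U+\mm^{j+1}$ for a summand $\tilde U\subset\tilde R_j$ lifting $U$. Conversely, every such ideal is filtered. This accounts for the frame.

Let $\tilde M=\OO[t^{-1}]/(\tilde E+t\OO)$, and let $\tilde M^{\geq j}$ be the image of $t^j\OO$. Consider the deformations of $J_c$ which lie in the last ideal of the frame and contain $\tilde F,\tilde G$ and a power of $\mm$. By duality, they correspond to the $\Lambda[\bfx]$-submodules $\tilde W_c\subset\tilde M$ which are direct summands over $\Lambda$ and lift $W_c$. For $j\leq0$, the intersection $\tilde W_c\cap\tilde M^{\geq j}$ consists of the functionals vanishing on $\mm^{N-j+1}$. So the deformation is filtered if and only if every homogeneous element of $W_c$, of degree $j$ say, lifts to $\tilde W_c\cap\tilde M^{\geq j}$.

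Suppose given filtered $\tilde W_1\subset\dots\subset\tilde W_4$. Choose lifts $\tilde\lambda_i=t^{-2i}\mu_i$ of $\lambda_i$ with image in $\tilde W_{c(i)}$. The standard products formed with the $\tilde\lambda_l$, $c(l)\leq c$, are a basis of $\tilde W_c$. Their lowest terms are independent modulo $\mm_\Lambda$, so those of degree at least $j$ span $\tilde W_c\cap\tilde M^{\geq j}$. The product of $\tilde\lambda_i$ by a linear form lifting $\ell_i$ lies in $\tilde W_{c(i)}\cap\tilde M^{\geq1-2i}$ and is zero modulo $\mm_\Lambda$. Expanding it in the basis, we get a relation
\[
\sum_lf_{il}\tilde\lambda_l\equiv\varepsilon_i\pmod{t\OO}
\]
with $f_{il}$ and $\varepsilon_i$ as in the statement. Multiplied by $t^{2i-1}$, this is \eqref{eq:main}.

Conversely, given the data, let $\tilde W_c$ be generated by the $\tilde\lambda_i=t^{-2i}\mu_i$ with $c(i)\leq c$. By the relations, $\ell_i$ kills $\tilde\lambda_i$ in $\tilde W_c/\mm_\Lambda\tilde W_c$. Also $\mm^{2i+1}\tilde\lambda_i=0$ in $\tilde M$. By Nakayama's lemma, the standard products span $\tilde W_c$. Their reductions are independent in $M$. Hence $\tilde W_c$ is a direct summand which lifts $W_c$, and it is filtered.
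\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:smooth}]
We refer to \eqref{eq:main} as the equation $(i,p)$. Let $\tilde\ell_i$ be the linear part of $f_{ii}$.

Reduce the equation $(i,p)$ modulo $t$. The right side and the terms with $l<i$ disappear. Since $c$ is non-decreasing, only the indices $l\geq i$ with $c(l)=c(i)$ remain, and the term $l=i$ is $\tilde\ell_i(\pi_p(0))\mu_{i,p}(0)$. Now let $p\in P_i$. For $l>i$ in the class of $i$, the point $p$ is not on $L_l$, so $\tilde\ell_l(\pi_p(0))$ is a unit. By descending induction, the equations $(l,p)$ give $\mu_{l,p}(0)=0$ for all these $l$. As $\mu_{i,p}$ is a unit, we obtain:
\begin{itemize}
\item[$(**)$] Suppose that the equations $(l,q)$ with $q\notin P_l$ hold. Then, for $p\in P_i$, the equation $(i,p)$ holds modulo $t$ if and only if $\tilde\ell_i(\pi_p(0))=0$.
\end{itemize}
In particular, each $P_i$ stays collinear in every filtered deformation. Hence $\Phi$ factors through $X$ near $y$.

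Let $\Lambda'\to\Lambda$ be a surjection of test rings whose kernel $\mathfrak a$ is killed by $\mm_{\Lambda'}$. Suppose given a solution of \eqref{eq:main} over $\Lambda$, and a point of $X(\Lambda')$ lifting its image. We must lift the solution compatibly.

We start by lifting all the data. As $P_0$ imposes independent conditions in degree $a$, we can lift $\tilde F,\tilde G$ so that the $\pi_p(0)$, $p\in P_0$, are the given points. We lift $f_{ii}$ so that $\tilde\ell_i$ is an equation of the given line. Each equation $(i,p)$ then holds up to an error in $\mathfrak a[t]/(t^{2i})$. We have three kinds of corrections at our disposal. In each of them $\delta\in\mathfrak a$, so the effect is computed from the data over $k$.
\begin{enumerate}
\item[(A)] Add $\delta t^w$ to $\mu_{i,p}$, with $w\geq0$. This adds $\delta\ell_i(p)t^w$ to the error $(i,p)$ and changes no other error.
\item[(B)] Add $\delta g$ to $f_{ii}$, where $g$ is a form of degree $w+1\geq2$. This adds $\delta g(p)t^w$ to the errors $(i,p)$ with $p\in P_i$ and changes no other error.
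\item[(C)] Add to $\tilde F$ and $\tilde G$ the products by $\delta$ of two forms of degree $a+w$, with $w\geq1$. This adds $\delta v_pt^w$ to each $\pi_p$, with $v_p\in k^2\times0$. By transversality and the independence of the conditions, the $v_p$ with $p\in P_0$ can be prescribed arbitrarily. The error $(i,p)$ changes by $\delta\ell_i(v_p)t^w$ if $p\in P_i$, and is unchanged otherwise.
\end{enumerate}
None of these modifies the rings $\tilde R$, the points $\pi_p(0)$ or the forms $\tilde\ell_i$.

If $p\notin P_i$, then $\ell_i(p)\neq0$, and (A) removes the error $(i,p)$. By $(**)$, the remaining errors then have no constant term. No $\ell_i$ vanishes on $k^2\times0$, and a point lies on at most one long line. So (C) removes the errors on the long lines. Forms of degree at least two take arbitrary values at three distinct points. So (B) removes the errors at the three non-free points of each short line, without affecting the long lines. Finally, a free point of a short line is on no other line, so (C) removes the errors at these points and creates no new ones. This gives the required lift.
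\end{proof}

\begin{thm}\label{thm:murphy}
Every singularity type of finite type over $\ZZ$ appears on a nested Hilbert scheme $H^{\bfn}(\Aff^3)$ with $729$ steps, at a flag of homogeneous ideals with trivial negative tangents.
\end{thm}

\begin{proof}
Represent the singularity type by a configuration as in Lemma \ref{lm:config}, and let $y$ be its flag. By Propositions \ref{pro:TNT} and \ref{pro:BB}, the morphism $\Aff^3\times Y\to H$ is \'etale at $(0,y)$. By Proposition \ref{pro:smooth}, the morphism $\Aff^3\times Y\to X$ is smooth at this point, and sends it to the configuration.
\end{proof}

\section{Relations to earlier work}\label{sec:literature}

Evain and Lederer \cite{el} gave the Bia\l ynicki-Birula strata of $H^n(\Aff^d)$ a functorial scheme structure, and observed that they can be reducible for $d=3$. Proposition \ref{pro:smooth} shows that for flags and for the action by homotheties, the local scheme structure in dimension three is arbitrary.

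Our plan follows that of Jelisiejew \cite{jel2}: place a singularity in the fixed locus, then use trivial negative tangents to compare the Bia\l ynicki-Birula scheme with the whole space. The word ``frame'' is borrowed from there. His frames are built by adding variables, whereas ours are built by adding steps. He obtains a retraction onto the singularity, and Section \ref{sec:smooth} replaces it with a smooth morphism. The use of incidence schemes goes back to Vakil \cite{vakil}.

For nested Hilbert schemes, Giovenzana, Giovenzana, Graffeo and Lella \cite{gggl1,gggl2} and Graffeo and Lella \cite{gl} construct generically non-reduced components, and generically reduced elementary components in dimension at least four. In \cite[Table 1]{jel3}, the nested Hilbert schemes of $\Aff^3$ are listed among the spaces known to be reducible, but for which no component besides the smoothable one has been described. For $X$ smooth, Lemma \ref{lm:data} parametrizes such a component formally near $y$, up to translation.

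\begin{pro}\label{pro:components}
Over every algebraically closed field, some $H^{\bfn}(\Aff^3)$ has a generically smooth elementary component, different from the smoothable one. For every prime $p$ and every $\nu\geq1$, some $H^{\bfn}(\Aff^3)$ has an elementary component along which it is generically smooth over $\ZZ/p^\nu$.
\end{pro}

\begin{proof}
Being smooth over $\ZZ$, or over $\ZZ/p^\nu$, is a property of a singularity type, and so is the residue characteristic. Apply Theorem \ref{thm:murphy} to the points of $\Spec\ZZ$ and of $\Spec\ZZ/p^\nu$. By Proposition \ref{pro:BB}, every flag near $y$ is a translate of a point of $H^+$, so it is supported at one point.
\end{proof}

Theorem \ref{thm:murphy} extends to $\Aff^d$ for $d>3$. Indeed, the flags which project isomorphically to their images in $\Aff^3$ form an open subscheme of $H^{\bfn}(\Aff^d)$, and it is a vector bundle over $H^{\bfn}(\Aff^3)$. Moreover, the deformations of a flag supported at one point depend only on the completed local ring of that point. Hence the generically smooth components above exist on every smooth quasi-projective threefold over an algebraically closed field.

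We end with an application to commuting matrices. It rests on the correspondence that Bulois and Evain \cite{be} used for the plane.

\begin{pro}\label{pro:parabolic}
The schemes over $\ZZ$ of commuting triples of block upper triangular matrices, with $729$ diagonal blocks, satisfy Murphy's law.
\end{pro}

\begin{proof}
Let $\mathcal C$ be the scheme of commuting triples of matrices of size $n_r$ which preserve a fixed coordinate flag with codimensions $n_1,\dots,n_r$. Let $\mathcal C'\subset\mathcal C\times\Aff^{n_r}$ be the open subscheme where the vector is cyclic. A point of $\mathcal C'$ is a flag $I_1\supset\dots\supset I_r$, together with a basis of the last quotient which carries the submodules $I_i/I_r$ to the fixed flag. Thus $\mathcal C'$ is a torsor over $H^{\bfn}(\Aff^3)$ under a parabolic subgroup of $\mathrm{GL}_{n_r}$. It is smooth over $\mathcal C$, and smooth and surjective over $H^{\bfn}(\Aff^3)$. The result follows from Theorem \ref{thm:murphy}.
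\end{proof}

\end{document}
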